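# A Constant-Factor Stationary Prophet Inequality for XOS Buyers via Posted Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the combinatorial stationary prophet inequality problem, perishable items and impatient buyers arrive by Poisson processes. Patel and Wajc proved guarantees that degrade with the complexity of the buyers' constraints. They left XOS valuations and posted-price mechanisms as open directions. We show that, for all XOS valuations and all arrival and perishing rates, dynamic anonymous item prices earn at least 2/11 of the offline optimum. In particular, one constant works for every downward-closed constraint. For gross-substitutes buyers, including linear buyers with matroid constraints, static prices attain the optimal ratio 1/2. The proofs build on the balanced dual values of Arnosti and Simon, combined with a maximal inequality for two independent copies of the supply.

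## 1. Introduction

### The problem

We use the model of Patel and Wajc [PW]. There are $n$ goods. Items of good $i$ arrive at Poisson rate $\lambda_i>0$, and each perishes, without warning, after an exponential time of rate $\mu_i>0$. There are finitely many buyer types. Buyers of type $j$ arrive at Poisson rate $\gamma_j$ and have valuation $f_j:2^{[n]}\to\mathbb R_{\ge0}$. All arrivals and lifetimes are independent, and the market starts empty.

An arriving buyer must be served at once. She receives one item of each good in a set $S$ of goods in stock, which yields welfare $f_j(S)$.

Let $\mathrm{ALG}_T$ be a policy's welfare on $[0,T]$. Let $\mathrm{OPT}_T$ be the welfare of a *prophet*, who allocates optimally knowing all arrival and perishing times. Put
$$\mathrm{ALG}=\liminf_{T\to\infty}\frac{\mathbb E\,\mathrm{ALG}_T}{T},\qquad \mathrm{OPT}=\limsup_{T\to\infty}\frac{\mathbb E\,\mathrm{OPT}_T}{T}.$$

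The valuation $f_j$ is **XOS** if $f_j(S)=\max_{w\in W_j}\sum_{i\in S}w_i$ for a finite set $W_j\subset\mathbb R^n_{\ge0}$ of *clauses*. Nonnegative linear valuations and normalized monotone submodular valuations are XOS.

Constraints can be absorbed into XOS valuations. If a buyer is restricted to a downward-closed family $\mathcal F$, replace $f_j(S)$ by $\max\{f_j(F):F\subseteq S,\ F\in\mathcal F\}$. Its clauses are the restrictions of the old clauses to members of $\mathcal F$.

### Previous results

- **Unit demand.** For one good, Kessel, Saberi, Shameli and Wajc [KSSW] showed that the optimal ratio is $1/2$. Arnosti and Simon [AS] obtained $1/2$ for pairwise dynamic matching with homogeneous departure rates. Arnosti, Niazadeh, Nuti and Simon [ANNS] removed that assumption, which settles the case of unit-demand buyers.
- **Combinatorial demand.** Patel and Wajc [PW] obtain $c/2$ for linear buyers whose constraint has a $c$-balanced contention resolution scheme. For matroids this is $\frac12(1-1/e)\approx0.316$. With a monotone scheme, submodular objectives lose a further constant. They also prove that no policy beats the best such $c$ against their ex-ante relaxation.
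- **XOS buyers without perishing.** Feldman, Gravin and Lucier [FGL] obtain $1/2$ when all items are present from the start. Cohen [C] obtains $1/2$ in a stationary market with nonperishing goods, where the offline optimum equals the value of a flow LP.

The constant $c$ can be polynomially small. Take $k$ disjoint blocks of $k$ goods, and call a set feasible if it lies in one block. The fractional point with all coordinates $1/k$ has total mass $k$. Its independent rounding has only $O(\log k)$ goods in the fullest block, in expectation. Hence $c=O(\log n/\sqrt n)$.

Patel and Wajc name XOS valuations and posted-price mechanisms as further directions (see also [C, §1.2]). To our knowledge, no constant ratio was known for XOS buyers with perishable goods, even for linear buyers with general downward-closed constraints.

### New results

Under *posted item prices*, each buyer takes a utility-maximizing bundle from the goods in stock. Ties may be broken in any way that does not use the future.

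**Theorem 1.** For XOS buyers and arbitrary rates, there are dynamic anonymous item prices with
$$\mathrm{ALG}\ge\tfrac{2}{11}\,\mathrm{OPT}.$$
The prices depend only on how many items of each good have arrived and not yet perished, counting sold items too.

So the contention resolution barrier of [PW] belongs to the ex-ante relaxation. It disappears against the prophet.

**Theorem 2.** For gross-substitutes buyers and arbitrary rates, there are static anonymous item prices with $\mathrm{ALG}\ge\frac12\mathrm{OPT}$.

This ratio is optimal by [KSSW]. It improves the ratio for linear buyers with matroid constraints from $0.316$ to $1/2$. The unit-demand case is due to [ANNS].

The method also extends the setting of [FGL] to online supply that is neither Poisson nor stationary.

**Theorem 3.** Suppose that in each of finitely many rounds, a random batch of items is delivered and then a random XOS buyer arrives. Suppose all batches and valuations are independent, with known finitely supported distributions. Then dynamic item prices earn at least $1/6$ of the expected offline optimum.

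### The approach

The key idea comes from [AS]. Their dual LP gives each type a value $v_i$ such that $\mu_iv_i$ equals the rate of surplus credited to one waiting agent of that type. The single number $V=\sum_i\lambda_iv_i$ is then a *lower* bound for a greedy policy, while $2V$ is an *upper* bound for the prophet. In [ANNS] such values are obtained from a fixed-point equation.

With XOS buyers, an item's share of the surplus can rise when other items appear. We therefore let its value depend on the state of the supply, and add the supply generator to the balance equation. The lower bound survives (Section 3), using the supporting-clause argument of [FGL].

The upper bound needs a new argument. An item's price is now a nonnegative supermartingale, and the prophet may sell at its peak. The expected peak of a nonnegative supermartingale is not bounded by any multiple of its initial mean $v$. However, the peak has tail at most $v/s$, so the *smaller of two independent peaks* has the integrable tail $(v/s)^2$.

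We create two independent supplies by randomly colouring the items, and charge the prophet the smaller of the two prices (Sections 4 and 5). The colouring is used only in the analysis. Independent copies and random subsampling have been used in other ways for prophet inequalities, for example in [CC] and [ISW].

## 2. Preliminaries

As in [PW], an item is *present* if it has arrived and not perished. It is *available* if it is also unsold. Let $Z_t\in\mathbb N^n$ and $A_t\le Z_t$ count the present and available items. The seller can track $Z_t$ by simulating an exponential clock for each sold item.

Write $\Delta_kg(z)=g(z+e_k)-g(z)$ and $\rho_k=\lambda_k/\mu_k$. Under any policy, $Z_t$ is an immigration–death chain with generator
$$Lg(z)=\sum_k\lambda_k\Delta_kg(z)+\sum_k\mu_kz_k\big(g(z-e_k)-g(z)\big).$$
Terms with a zero coefficient are omitted throughout. The law of $Z_t$ converges in total variation to the stationary law $\pi=\bigotimes_k\mathrm{Poisson}(\rho_k)$. We write $\pi(g)$ for expectation under $\pi$.

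For bounded $g$, the Poisson mass function gives
$$\pi\big(z_k\,g(z-e_k)\big)=\rho_k\,\pi(g).\tag{1}$$
Applying (1) to the death terms of $L$ gives, for bounded $g,h$,
$$-\pi(g\,Lh)=\sum_k\lambda_k\,\pi(\Delta_kg\,\Delta_kh)=:\mathcal E(g,h).\tag{2}$$
Thus $\mathcal E$ is symmetric and positive semidefinite, and $\pi(Lh)=0$.

We also use Dynkin's formula: the expected change of a jump process is the expected integral of its drift. It applies below because all jump rates and jump sizes are $O(1+|Z_t|)$, and $\sup_t\mathbb E|Z_t|^2<\infty$.

## 3. Balanced state-dependent prices

A *price system* is a family of bounded functions $p_i:\mathbb N^n\to\mathbb R_{\ge0}$. When the present vector is $z$ and $z_i\ge1$, good $i$ is offered at price $p_i(z-e_i)$. So the argument of $p_i$ describes the *other* present items.

If the available vector is $a\le z$, a buyer of type $j$ obtains utility
$$u_j(a,z)=\max_{w\in W_j}\sum_{i:\,a_i\ge1}\big(w_i-p_i(z-e_i)\big)^+ .\tag{3}$$
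Write $u_j(z)=u_j(z,z)$.

**Lemma 4.** There are a price system $p$ and bounded functions $d_i:\mathbb N^n\to\mathbb R_{\ge0}$ such that
$$\mu_ip_i-Lp_i=d_i\quad\text{for all }i,\tag{4}$$
$$\sum_ia_i\,d_i(z-e_i)\le\sum_j\gamma_ju_j(a,z)\quad\text{for all }a\le z,\text{ with equality if }a=z.\tag{5}$$

One can think of $d_i$ as a dividend paid out of buyer surplus. Equation (4) says that an item's price equals its expected future dividends.

*Proof.* Let $D=\sum_j\gamma_jf_j([n])$ and $K=[0,D]^{[n]\times\mathbb N^n}$. With the product topology, $K$ is a compact, convex, metrizable subset of a locally convex space. For $d\in K$ define
$$p^d_i(z)=\mathbb E\Big[\int_0^\infty e^{-\mu_it}d_i(Z_t)\,dt\;\Big|\;Z_0=z\Big]\in[0,D/\mu_i].$$
Conditioning on the first jump shows that $(p^d,d)$ satisfies (4). By dominated convergence, each $p_i^d(z)$ is continuous in $d$.

Let $\Psi(d)$ be the set of $d'\in K$ with the following property. For every $z\ne0$ there are probability distributions $\sigma_{j,z}$, supported on the clauses that attain $u_j(z)$ under the prices $p^d$, such that
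$$z_i\,d_i'(z-e_i)=\sum_j\gamma_j\sum_{w\in W_j}\sigma_{j,z}(w)\big(w_i-p^d_i(z-e_i)\big)^+\quad\text{whenever }z_i\ge1.\tag{6}$$
Each coordinate $d_i'(y)$ occurs in exactly one equation, the one with $z=y+e_i$. The right side lies in $[0,D]$ and is linear in $\sigma$. Hence $\Psi(d)$ is nonempty and convex.

The graph of $\Psi$ is closed. To see this, take a convergent sequence in the graph and fix $z$. Pass to a subsequence along which the finitely many $\sigma_{j,z}$ converge. By continuity of the prices, the limits are supported on maximizing clauses and satisfy (6).

The Kakutani–Fan–Glicksberg theorem now gives $d\in\Psi(d)$. Set $p=p^d$. To obtain (5), multiply (6) by $a_i/z_i\le\mathbf 1\{a_i\ge1\}$, sum over $i$, and compare with (3). Equality holds at $a=z$ because each $\sigma_{j,z}$ is supported on maximizers. ∎

Fix these prices and define
$$V=\sum_i\lambda_i\,\pi(p_i).$$
By (4), $\mu_i\pi(p_i)=\pi(d_i)$. Using (1) and then the equality case of (5),
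$$V=\sum_i\rho_i\,\pi(d_i)=\pi\Big(\sum_iz_i\,d_i(z-e_i)\Big)=\sum_j\gamma_j\,\pi(u_j).\tag{7}$$

**Lemma 5.** Posting the prices $p$ gives $\mathrm{ALG}\ge V$.

*Proof.* Let $\Phi(a,z)=\sum_ia_ip_i(z-e_i)$ be the total posted price of the stock. We compute the drift of $\mathrm{ALG}_t+\Phi(A_t,Z_t)$ in state $(a,z)$. It has three parts.

1. A new item of good $i$ arrives at rate $\lambda_i$ and adds its own term $p_i(z)$ to $\Phi$.
2. An available item of good $i$ perishes at rate $\mu_i$. Meanwhile the other present items evolve with generator $L$. So this item's term has drift $(Lp_i-\mu_ip_i)(z-e_i)=-d_i(z-e_i)$.
3. A sale leaves $z$ unchanged, so it lowers $\Phi$ by exactly the payment. A buyer of type $j$ therefore raises $\mathrm{ALG}_t+\Phi$ by $u_j(a,z)$.

By (5), the total drift is
$$\sum_i\lambda_ip_i(z)-\sum_ia_id_i(z-e_i)+\sum_j\gamma_ju_j(a,z)\ \ge\ \sum_i\lambda_ip_i(z).$$
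Hence
$$\mathbb E\,\mathrm{ALG}_T\ge\int_0^T\sum_i\lambda_i\,\mathbb E\,p_i(Z_t)\,dt-\mathbb E\,\Phi(A_T,Z_T).$$
The integrand tends to $V$, and the last term is bounded uniformly in $T$. ∎

## 4. A maximal inequality for two copies

We first recall a standard form of Dirichlet's principle, with its proof.

**Lemma 6.** Consider a stationary immigration–death chain, with $L,\pi,\mathcal E$ as in Section 2. Let $\zeta$ be an independent exponential time of rate $\nu>0$. If $F$ is bounded and equals $1$ on a set $H$ of states, then
$$\Pr(\text{the chain visits }H\text{ before }\zeta)\le\pi(F^2)+\mathcal E(F,F)/\nu.$$

*Proof.* Let $h(z)$ be the probability of such a visit starting from $z$. Then $h=1$ on $H$. Conditioning on the first jump gives $h-Lh/\nu=0$ off $H$.

By (2), the form
$$Q(g,g')=\pi\big(g\,(g'-Lg'/\nu)\big)=\pi(gg')+\mathcal E(g,g')/\nu$$
is symmetric and positive semidefinite. The function $h-Lh/\nu$ is supported on $H$, where $F=h=1$. Therefore $Q(F,h)=Q(h,h)=Q(1,h)=\pi(h)$. It follows that
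$$0\le Q(F-h,F-h)=Q(F,F)-\pi(h).\qquad∎$$

Now let $X_t$ and $Y_t$ be stationary immigration–death chains with arrival rates $\lambda_k/2$ and perishing rates $\mu_k$. Let $X'$ and $Y'$ have law $\bigotimes_k\mathrm{Poisson}(\rho_k/2)$; these two vectors do not change over time. Take all four objects independent, and set
$$R_t=X_t+X',\qquad B_t=Y_t+Y'.\tag{8}$$
For each $t$, the vectors $R_t$ and $B_t$ are independent, and both have law $\pi$.

**Lemma 7.** Let $q:\mathbb N^n\to\mathbb R_{\ge0}$ be bounded, with $Lq\le\nu q$. Let $\zeta$ be an independent exponential time of rate $\nu$. Then
$$\mathbb E\sup_{0\le t<\zeta}\min\{q(R_t),q(B_t)\}\le\tfrac32\,\pi(q).$$

*Proof.* Call the supremum $M$. Fix $s>0$, and put $g=\min\{q/s,1\}$ and $m_r=\pi(g^r)$.

First, $Lg\le\nu g$. At a state where $q\le s$ we have $g=q/s$, and $g\le q/s$ everywhere, so $Lg\le Lq/s\le\nu g$. At any other state $g$ attains its maximum, so $Lg\le0$.

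Thus $g-Lg/\nu\ge0$. Since $g\le1$,
$$m_2+\mathcal E(g,g)/\nu=\pi\big(g\,(g-Lg/\nu)\big)\le\pi(g-Lg/\nu)=m_1.\tag{9}$$

Condition on $X'$ and $Y'$. The pair $(X_t,Y_t)$ is a stationary immigration–death chain with $2n$ coordinates. Apply Lemma 6 to this chain with
$$F(x,y)=g(x+X')\,g(y+Y'),\qquad H=\{F=1\}.$$
If $M>s$, the chain visits $H$ before $\zeta$.

Now average the resulting bound over $X'$ and $Y'$. The mean of $F^2$ becomes $m_2^2$. The energy of $F$ becomes
$$\sum_k\frac{\lambda_k}{2}\,\mathbb E\Big[(\Delta_kg(R_0))^2g(B_0)^2+g(R_0)^2(\Delta_kg(B_0))^2\Big]=m_2\,\mathcal E(g,g).$$
By (9), and then by Jensen's inequalities $m_1\le m_3^{1/3}$ and $m_2\le m_3^{2/3}$,
$$\Pr(M>s)\le m_2\big(m_2+\mathcal E(g,g)/\nu\big)\le m_2m_1\le m_3=\pi\big(\min\{q/s,1\}^3\big).$$
Finally, $\int_0^\infty\min\{x/s,1\}^3\,ds=3x/2$ for all $x\ge0$. Integrating over $s$ proves the lemma. ∎

## 5. Bounding the prophet

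**Lemma 8.** For every $T$, we have $\mathbb E\,\mathrm{OPT}_T\le\frac{11}{2}VT$.

*Proof.* Fix an optimal allocation as a function of the real arrivals and lifetimes. For each buyer, also fix a clause $w$ that attains the value of her bundle.

**Colouring.** Extend the supply process to negative times, so that it is stationary. Items born before time $0$ are fictitious, and the prophet does not use them. Colour every item red or blue by an independent fair coin. The prophet's allocation does not depend on the colours.

Let $X_t$ and $Y_t$ count the present red and blue items. By Poisson splitting, they are independent chains as in Section 4. Draw $X'$ and $Y'$ independently, and define $R_t$ and $B_t$ by (8).

For an item $\xi$, let $R_t^\xi$ and $B_t^\xi$ be the same vectors computed after deleting $\xi$. They do not depend on the colour of $\xi$.

Suppose the prophet gives $\xi$, an item of good $i$, to a buyer who arrives at time $t$ and has clause $w$. Then
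$$w_i\le\min\{p_i(R_t^\xi),p_i(B_t^\xi)\}+\big(w_i-p_i(R_t^\xi)\big)^++\big(w_i-p_i(B_t^\xi)\big)^+.\tag{10}$$
Summed over all allocated items, the left side equals $\mathrm{OPT}_T$. We bound the three sums on the right.

**The minimum.** Each item is allocated at most once, during its lifetime. So the first sum is at most
$$\sum_{\xi\text{ born in }[0,T]}\ \sup_{t:\ \xi\text{ present}}\ \min\{p_{i(\xi)}(R_t^\xi),p_{i(\xi)}(B_t^\xi)\},$$
where $i(\xi)$ is the good of $\xi$.

The items, marked with their goods, lifetimes and colours, form a Poisson process. By the Mecke formula, the other items as seen from $\xi$ have the law of the whole process, independently of the lifetime of $\xi$. By stationarity, the expectation of the last display is therefore
$$\sum_i\lambda_iT\ \mathbb E\sup_{0\le t<\zeta_i}\min\{p_i(R_t),p_i(B_t)\},$$
where $\zeta_i$ is an independent exponential time of rate $\mu_i$. Since $d_i\ge0$, equation (4) gives $Lp_i\le\mu_ip_i$. Lemma 7 bounds the expression by $\frac32VT$.

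**The two surplus terms.** Condition on everything except the colours. Consider a buyer of type $j$ who arrives at time $t$, receives the set of items $O$, and has clause $w$.

Let $\xi\in O$ be an item of good $i$. Its colour is independent of $R_t^\xi$. If it is red, then $R_t^\xi=R_t-e_i$. Hence
$$\mathbb E\big(w_i-p_i(R_t^\xi)\big)^+=2\,\mathbb E\Big[\mathbf 1\{\xi\text{ is red}\}\big(w_i-p_i(R_t-e_i)\big)^+\Big].$$
The red items of $O$ belong to distinct goods, and each of these goods has a positive coordinate in $R_t$. Summing over $O$ and using (3) gives
$$\mathbb E\sum_{\xi\in O}\big(w_{i(\xi)}-p_{i(\xi)}(R_t^\xi)\big)^+\le2\,\mathbb E\,u_j(R_t).$$

Now sum over buyers and remove the conditioning. Buyer arrivals are independent of $R$, and $R_t$ has law $\pi$. So the second sum in (10) has expectation at most $2T\sum_j\gamma_j\pi(u_j)$, which equals $2VT$ by (7). By symmetry, the same bound holds for the third sum.

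The total is $(\frac32+2+2)VT$. ∎

**Proof of Theorem 1.** Lemmas 5 and 8 give $\mathrm{ALG}\ge V\ge\frac2{11}\mathrm{OPT}$. ∎

## 6. Gross substitutes: proof of Theorem 2

Valuations here are monotone, with $f(\emptyset)=0$. For a price vector $p$, write $p(S)=\sum_{i\in S}p_i$.

We use a characterization of Ausubel and Milgrom [AM]: $f$ is gross substitutes if and only if its indirect utility $p\mapsto\max_S(f(S)-p(S))$ is submodular on $\mathbb R^n_{\ge0}$. Giving the goods outside a set $U$ a prohibitive price shows that, for each fixed $p$, the function
$$U\mapsto\max_{S\subseteq U}\big(f(S)-p(S)\big)$$
is monotone and submodular. For a linear buyer with weights $w$ and a matroid constraint, this is immediate: the function is the weighted rank function with weights $(w_i-p_i)^+$.

For $p\in\mathbb R^n_{\ge0}$ define
$$G_p(a)=\sum_j\gamma_j\max_{S\subseteq\{i:\,a_i\ge1\}}\big(f_j(S)-p(S)\big).$$
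With $D=\sum_j\gamma_jf_j([n])$, we have $G_p(0)=0$ and $0\le\Delta_iG_p\le D$. By monotonicity and submodularity, $\Delta_iG_p(a)$ is nonincreasing in $a$.

**The prices.** Let $P_tg(a)=\mathbb E[g(Z_t)\mid Z_0=a]$. Choose $p$ so that
$$p_i=\int_0^\infty e^{-\mu_it}\,P_t(\Delta_iG_p)(0)\,dt\quad\text{for all }i.\tag{11}$$
The right side defines a continuous map of $\prod_i[0,D/\mu_i]$ into itself, so a solution exists by Brouwer's theorem. Write $G=G_p$ and $V=\sum_i\lambda_ip_i$.

**A potential.** An extra initial item of good $i$ survives to time $t$ with probability $e^{-\mu_it}$, independently of all other items. Also, the chain started at $a$ stochastically dominates the chain started at $0$. Hence
$$0\le\Delta_iP_tG(a)=e^{-\mu_it}P_t(\Delta_iG)(a)\le e^{-\mu_it}P_t(\Delta_iG)(0).$$
So the integral
$$\Phi(a)=\int_0^\infty\big(P_tG(a)-P_tG(0)\big)\,dt$$
converges, and (11) gives
$$0\le\Delta_i\Phi(a)\le p_i=\Delta_i\Phi(0).\tag{12}$$
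By the backward equation,
$$L\Phi(a)=\int_0^\infty\partial_tP_tG(a)\,dt=\pi(G)-G(a).$$
At $a=0$ the left side is $\sum_i\lambda_ip_i$. Therefore
$$\pi(G)=V,\qquad L\Phi=V-G.\tag{13}$$

**Lower bound.** Post the static prices $p$. Apart from sales, $A_t$ evolves with generator $L$. By (12), selling a set $S$ lowers $\Phi(A_t)$ by at most $p(S)$. So the drift of $\mathrm{ALG}_t+\Phi(A_t)$ is at least $L\Phi(A_t)+G(A_t)=V$. Also, $\mathbb E\,\Phi(A_T)\le\sum_ip_i\rho_i$. Hence $\mathrm{ALG}\ge V$.

**Upper bound.** Write the value of each of the prophet's sales as $p(S)+(f_j(S)-p(S))$. Each item is sold at most once, and only while present. Thus
$$\mathbb E\,\mathrm{OPT}_T\le T\sum_i\lambda_ip_i+\int_0^T\mathbb E\,G(Z_t)\,dt.$$
By (13), $\mathrm{OPT}\le V+\pi(G)=2V$. ∎

## 7. Nonstationary supply: proof of Theorem 3

Let the rounds be $t=1,\dots,T$. In round $t$ a random batch $S_t\subseteq M_t$ is delivered, where the $M_t$ are disjoint finite sets. Then a buyer arrives with a random XOS valuation $f_t$ on $\bigcup_rM_r$. Both the policy and the prophet may give her only unsold items from $S_1\cup\dots\cup S_t$. Known expiry dates can be modelled by letting later valuations ignore expired items.

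**The prices.** For a supply history $h=(S_1,\dots,S_t)$ and an item $x$ delivered in $h$, we define prices $p_{x,t}(h)$ by backward induction, starting from $p_{x,T}=0$.

Given the round-$t$ prices, choose for each valuation $f$ a clause $w$ that maximizes
$$\sum_{x\text{ delivered in }h}\big(w_x-p_{x,t}(h)\big)^+.$$
Call the maximum $u_t(f,h)$. Using these clauses, set
$$d_{x,t}(h)=\mathbb E_{f_t}\big(w_x-p_{x,t}(h)\big)^+.$$
For items delivered before round $t$, set
$$p_{x,t-1}=\mathbb E\big[d_{x,t}+p_{x,t}\mid S_1,\dots,S_{t-1}\big].$$
Each price is thus the conditional expectation of the item's future dividends. It follows that
$$V:=\sum_t\mathbb E\,u_t=\mathbb E\sum_t\sum_{x\in S_t}(d_{x,t}+p_{x,t}).\tag{14}$$

**Lower bound.** Let $\Phi_t$ be the total round-$t$ price of the items left unsold after round $t$. Condition on the earlier rounds and on $S_t$. Buyer $t$ can use the clause chosen above on the available items, so her expected utility is at least $\sum_{x\text{ available}}d_{x,t}$.

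Hence the expectation of the round's welfare plus $\Phi_t$ is at least $\sum_{x\text{ available}}(d_{x,t}+p_{x,t})$. After averaging over $S_t$, the items left from earlier rounds contribute exactly $\Phi_{t-1}$ to this sum. Summing over $t$, with $\Phi_0=\Phi_T=0$, shows that the expected welfare is at least $V$.

**Upper bound.** Draw an independent copy $S'$ of the supply sequence, and colour each round by a fair coin. Let $(R_t,B_t)=(S_t,S_t')$ in red rounds and $(R_t,B_t)=(S_t',S_t)$ in blue rounds. Then $R$ and $B$ are independent copies of the supply sequence, and they are independent of the valuations.

Let $R^r$ and $B^r$ be these sequences with the $r$-th entry replaced by $S_r$. They do not depend on the colour of round $r$. Moreover, $R^r=R$ if round $r$ is red, and $B^r=B$ if it is blue.

Suppose the prophet gives $x\in S_r$ to buyer $t$, whose bundle has supporting clause $w$. Evaluating prices on the first $t$ entries of a sequence,
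$$w_x\le\min\{p_{x,t}(R^r),p_{x,t}(B^r)\}+\big(w_x-p_{x,t}(R^r)\big)^++\big(w_x-p_{x,t}(B^r)\big)^+.$$

Averaged over the colours, the second term equals twice the mean of $\mathbf 1\{r\text{ is red}\}(w_x-p_{x,t}(R))^+$. Its sum over buyer $t$'s bundle therefore has expectation at most $2\,\mathbb E\,u_t(f_t,R)$. The third term is symmetric. So the two surplus terms contribute at most $4V$ in total.

For the first term, condition on $S_r$. Then $R^r$ and $B^r$ are independent, and each has the law of $S$ given $S_r$. Along each of them, $(p_{x,t})_{t\ge r}$ is a nonnegative supermartingale with initial mean $v=\mathbb E[p_{x,r}\mid S_r]$.

By the maximal inequality for nonnegative supermartingales, each of the two peaks exceeds $s$ with probability at most $\min\{1,v/s\}$. The smaller peak therefore has mean at most
$$\int_0^\infty\min\{1,v/s\}^2\,ds=2v.$$
Each item is allocated at most once. Summing over items and using (14), the first term contributes at most $2V$. So the expected offline optimum is at most $6V$. ∎

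## 8. What remains open

The optimal ratio for XOS buyers in the stationary model lies in $[2/11,\,1/2]$, and we do not determine it. Our theorems prove that the prices exist; we do not claim that they can be computed in polynomial time. For linear buyers with non-matroid constraints that admit $c>4/11$, the ratio $c/2$ of [PW] remains larger than ours. We also leave open whether static prices give a constant ratio for XOS buyers, and whether any policy does so for subadditive buyers.
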